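\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ent}{\mathcal H}
\newcommand{\cnt}{\mathcal N}
\newcommand{\cc}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\tr}{{\triangleright}}
\newcommand{\tl}{{\triangleleft}}
\newcommand{\hR}{\mathsf R}
\newcommand{\hL}{\mathsf L}
\newcommand{\lW}{\mathsf W}
\newcommand{\lA}{\mathsf A}
\newcommand{\lB}{\mathsf B}

\title{Currents and entropies in\\ reversible cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the topological entropies of reversible one-dimensional cellular automata, over any given alphabet with at least two letters, are exactly the nonnegative $\Sigma_2$ real numbers. The same holds for the automorphisms of any subshift of finite type with positive entropy. This strengthens the realization theorem of Guillon and Zinoviadis, and disproves the accompanying claim that the entropy of a one-dimensional cellular automaton is always right-computable.
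\end{abstract}

\section*{Introduction}

A cellular automaton (CA) updates a grid of finite-state cells by a single local rule. Its entropy is the rate at which an observer of finitely many cells can receive new information. No algorithm computes this rate from the rule \cite{hkc}, even for reversible rules \cite{hotanen}. A finer question is which real numbers occur. After the work of Hochman and Meyerovitch on subshifts of finite type \cite{hm}, Hochman showed that in dimension at least 3 the finite values are the nonnegative $\Sigma_2$ numbers \cite{hochman}. Guillon and Zinoviadis \cite{gz} extended this to dimension 2, and realized every nonnegative right-computable number in dimension 1. They also stated that no other number occurs in dimension 1, and they left the reversible case open.

We prove that every nonnegative $\Sigma_2$ number is already the entropy of a one-dimensional CA, which can be taken reversible and binary. In particular, the upper bound of \cite{gz}, which has been quoted since then \cite{torma,cdkm}, is false.

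In our automata, one stream of information comes from the west and another from the east. They are separated by a neutral zone whose geometry encodes a guess. A window receives both streams only if it contains the whole zone, so that wider windows have access to more guesses. Reversibility forbids erasing wrong guesses with a spreading state. We penalize them instead through a conserved current of particles: as in a series circuit, an obstacle at one place lowers the current everywhere, and with it the entropy.

The plan of encoding a number as a frequency and then turning it into entropy comes from \cite{hm,gz}. We also borrow Minsky's encoding of counters by prime powers \cite{minsky}, zones of arrows pointing to a single head as in \cite{ko}, Fredkin's second-order rules (see \cite{tm}), the conveyor belts of Kim and Roush \cite{kr} (see also \cite{salo}), and slowing down by a clock as in \cite{meyerovitch}. No aperiodic tiling or self-simulation is needed.

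Section~\ref{s:prelim} fixes the notation, and Section~\ref{s:results} states the results next to the earlier ones. Section~\ref{s:constr} realizes the $\Sigma_2$ numbers of one interval, and Section~\ref{s:sft} deduces the general case. Three elementary lemmas are proved in the appendix.

\section{Preliminaries}\label{s:prelim}
\subsection{Configurations and subshifts}

We write $\N=\{0,1,\dots\}$, $\R_+=[0,\infty)$ and $\cc ij=\{i,\dots,j\}$. Logarithms are in base $2$. The \dfn{density} of $S\subset\N$ is the limit of $|S\cap\cc0{n-1}|/n$, if it exists, and its \dfn{upper density} is the upper limit.

A \dfn{configuration} over a finite alphabet $A$ is an element of the \dfn{full shift} $A^\Z$. The integers are called \dfn{cells}, and \dfn{edge $i$} joins cell $i$ to cell $i+1$. A \dfn{subshift} is a closed shift-invariant subset of $A^\Z$. It is \dfn{of finite type} (SFT) if it is defined by forbidding finitely many words. Every SFT is conjugate to the set of bi-infinite edge paths of a finite directed graph \cite{lm}.

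\subsection{Cellular automata and entropy}

An \dfn{endomorphism} of a subshift $X$ is a continuous map $F:X\to X$ that commutes with the shift; equivalently, it is given by a local rule. It is an \dfn{automorphism} if it is bijective. A \dfn{CA} is an endomorphism of a full shift, and a \dfn{reversible CA} is an automorphism of a full shift.

For a nonempty closed set $K\subset X$, let $\cnt_{k,n}(F,K)$ be the number of distinct sequences $(F^t(x)|_{\cc{-k}k})_{0\le t\le n}$ with $x\in K$. Put
\[
\ent_k(F,K)=\limsup_{n\to\infty}\frac{\log\cnt_{k,n}(F,K)}n,\qquad
\ent(F,K)=\sup_k\ent_k(F,K).
\]
Note that $\ent_k(F,K)$ is nondecreasing in $k$. We omit $K$ when $K=X$. Thus $\ent_k(F)$ is the entropy of the \dfn{trace} of width $2k+1$, and $\ent(F)$ is the topological \dfn{entropy} of $F$. Entropy is invariant under conjugacy, additive under products, and satisfies $\ent(F^p)=p\ent(F)$ for $p\ge1$. We need the following case of Bowen's fiber inequality.

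\begin{lemma}[{\cite[Theorem 17]{bowen}}]\label{l:bowen}
Let $F$ and $P$ be endomorphisms of subshifts $X$ and $Y$, and let $\Pi:X\to Y$ be continuous and onto, with $\Pi F=P\Pi$. If $\ent(P)=0$, then $\ent(F)=\sup_{y\in Y}\ent(F,\Pi^{-1}(y))$.
\end{lemma}

\subsection{Effectiveness}

A real number is $\Pi_1$, or \dfn{right-computable}, if it is the infimum of a computable sequence of rationals. It is $\Sigma_2$ if it is the limit of a nondecreasing sequence $(h_k)$ of numbers that are $\Pi_1$ uniformly in $k$; see \cite{zw}. For such a sequence, the set of pairs $(k,r)\in\N\times\mathbb Q$ with $h_k<r$ is computably enumerable. The class $\Sigma_2$ is closed under $h\mapsto ah+b$ for computable reals $a>0$ and $b$.

The class $\Sigma_2$ is strictly larger than $\Pi_1$. For instance, let $h_{\mathrm{fin}}$ be the sum of $4^{-n}$ over the $n$ such that the $n$th Turing machine has a finite domain. It is $\Sigma_2$: take for $h_k$ the sum over the $n\le k$ such that the machine halts on no input $\ge k$. Its digits form a $\Sigma_2$-complete set, so that, unlike a $\Pi_1$ number, it cannot be computed with an oracle for the halting problem.

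A \dfn{counter machine} has $d\ge2$ counters with values in $\N$, a finite set $Q$ of instructions, and an initial instruction $q_0$. Each instruction has one of three forms:
\begin{itemize}
\item $\mathrm{inc}(j,q')$: increment counter $j$ and go to $q'$;
\item $\mathrm{dec}(j,q',q'')$: if counter $j$ is positive, decrement it and go to $q'$; otherwise go to $q''$;
\item halt.
\end{itemize}
For every computably enumerable set $S\subset\N^2$, some counter machine, started with counters $(\alpha,\beta,0,\dots,0)$, halts if and only if $(\alpha,\beta)\in S$ \cite{minsky}. We do not restrict the number $d$ of counters.

\section{Results}\label{s:results}

For CA on multidimensional grids, the possible entropies are known.

\begin{theorem}[\cite{hochman,gz}]\label{t:high}
In each dimension at least $2$, the entropies of CA form the set $(\R_+\cap\Sigma_2)\cup\{\infty\}$.
\end{theorem}

In dimension one, the strongest realization result so far is the following.

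\begin{theorem}[\cite{gz}]\label{t:gz}
Every number in $\R_+\cap\Pi_1$ is the entropy of a one-dimensional CA.
\end{theorem}

The CA in its proof have a spreading state, hence are not reversible, and their alphabet depends on the number. For automorphisms of a fixed nontrivial mixing SFT, Lind \cite{lind} realized a dense set of entropies. They are rational multiples of logarithms of algebraic numbers, and thus computable. Our main result determines all the values.

\begin{theorem}\label{t:main}
Let $X$ be a one-dimensional SFT with positive entropy. The set of entropies of automorphisms of $X$ and the set of entropies of endomorphisms of $X$ are both equal to $\R_+\cap\Sigma_2$.
\end{theorem}

Taking for $X$ a full shift settles, in dimension one, the question on reversible CA raised in \cite{gz}. It also shows that the only value by which dimension one differs from Theorem~\ref{t:high} is $\infty$.

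\begin{corollary}\label{c:ca}
Over any alphabet with at least two letters, the entropies of one-dimensional CA, and those of one-dimensional reversible CA, form the set $\R_+\cap\Sigma_2$.
\end{corollary}

The entropy of a trace is always $\Pi_1$ (see the proof of Theorem~\ref{t:main}). Realizing $h_{\mathrm{fin}}$ therefore gives the following.

\begin{corollary}\label{c:trace}
There is a reversible CA $F$ on $\{0,1\}^\Z$ whose entropy is not right-computable, and not even computable with an oracle for the halting problem. It satisfies $\ent_k(F)<\ent(F)$ for every $k$.
\end{corollary}

This contradicts the upper bound in \cite[Theorem 4]{gz}. That bound is deduced from \cite[Theorem 3]{gz}, which asserts that the entropy of a one-dimensional CA is attained by one of its traces. The assertion is not proved there but attributed to \cite{park}; we make no claim about the results of \cite{park} themselves. It does hold for one-sided CA, where information enters a window through one end only, and for group CA \cite{cdkm}. By Corollary~\ref{c:trace}, it fails in general. Theorems~\ref{t:high} and~\ref{t:gz} do not depend on it, and our proof uses neither of them.

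\section{Construction}\label{s:constr}
\subsection{Frequency encoding}

A \dfn{controller} consists of:
\begin{itemize}
\item a reversible CA $P$ on some $C^\Z$, with $\ent(P)=0$;
\item a partition of $C$ into \dfn{western}, \dfn{neutral} and \dfn{eastern} states, such that $P$ never changes the class of a cell;
\item a map $o:C^2\to\{0,1\}$.
\end{itemize}
Given $c\in C^\Z$, put $o_i^t=o(P^t(c)_i,P^t(c)_{i+1})$. Edge $i$ is \dfn{open} at time $t$ if $o_i^t=1$, and \dfn{closed} otherwise. The \dfn{frequency} of an edge is the upper density of the times $t\in\N$ at which it is open. The controller \dfn{encodes} $\nu\in[0,1]$ if the following two conditions hold.
\begin{description}
\item[(C1)] Every configuration that has both a western cell and an eastern cell has an edge of frequency at most $\nu$.
\item[(C2)] For every $\varepsilon>0$, there is a configuration in which all cells far enough to the left are western, all cells far enough to the right are eastern, one edge has frequency at least $\nu-\varepsilon$, and all other edges are always open.
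\end{description}

Set $\gamma=\log(9/8)$, so that $0<\gamma<1$. This section proves the next two propositions.

\begin{proposition}\label{p:control}
Every $\Sigma_2$ number $\nu\in[2/3,1]$ is encoded by some controller.
\end{proposition}

\begin{proposition}\label{p:entropy}
If some controller encodes $\nu$, then some reversible CA has entropy $4+\gamma\nu$.
\end{proposition}

\subsection{Checking lengths}

We first describe a device that turns a length into a period, so that two adjacent lengths can be compared locally.

Fix an integer $N\ge1$. In the \dfn{pendulum CA}, cell $i$ holds a symbol $\pi_i\in\{\tr,\tl,\hR,\hL\}$ and a \dfn{register} $r_i\in\cc0{2N-1}$. The symbols $\hR$ and $\hL$ are \dfn{heads}. Edge $i$ is a \dfn{cut} if $\pi_i\ne\tr$ and $\pi_{i+1}\ne\tl$. It is \dfn{dead} if $\pi_i=\tr$ and $\pi_{i+1}=\tl$. The cuts divide $\Z$ into intervals, finite or infinite, called \dfn{segments}. A segment reads as a run of $\tr$, then at most one head, then a run of $\tl$; either run may be empty or infinite.

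One step performs the following changes simultaneously.
\begin{itemize}
\item Each word $\hR\tl$ becomes $\tr\hR$, and each word $\tr\hL$ becomes $\hL\tl$.
\item An $\hR$ not followed by $\tl$ becomes $\hL$, and an $\hL$ not preceded by $\tr$ becomes $\hR$.
\item The register of each cell that held $\hR$ is incremented modulo $2N$.
\end{itemize}
In other words, each head bounces between the ends of its segment.

For a divisor $a$ of $N$, the \dfn{$a$-signal} of cell $i$ is the bit $\lfloor r_i/a\rfloor\bmod2$, seen as a function of time. A \dfn{square wave} of half-period $T\ge1$ is a sequence $t\mapsto\lfloor(t+t_0)/T\rfloor\bmod2$ with $t_0\in\N$. The next two lemmas are proved in Appendix~\ref{a:pend}.

\begin{lemma}\label{l:pend}
The pendulum CA is reversible, has entropy $0$, and preserves the set of cuts and the set of dead edges. Moreover:
\begin{enumerate}
\item A finite segment of length $\ell$ without dead edge has one head. This head moves with period $2\ell$ and spends two steps per period in each cell.
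\item In such a segment, the $a$-signal of any given cell is a square wave of half-period $2a\ell$. Every such wave is obtained for a suitable initial content of the segment.
\item In an infinite segment, every signal is eventually constant.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:waves}
Let $\xi$ be a square wave, and let $\xi'$ be either an eventually constant binary sequence or a square wave with a different half-period. Then $\{t:\xi_t\ne\xi'_t\}$ has density at least $1/3$.
\end{lemma}

\subsection{Checking the frequency}

We now prove Proposition~\ref{p:control}. The run of a counter machine will be laid out in space, one segment per step, with the counters stored in the lengths of the segments.

Let $\nu\in[2/3,1]$ be the limit of a nondecreasing, uniformly $\Pi_1$ sequence $(\nu_k)$. For integers $\alpha\ge0$ and $\beta\ge1$, put
\[
U_\alpha=\sum_{g=0}^\alpha2^{\alpha-g}3^g=3^{\alpha+1}-2^{\alpha+1},\quad
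V_{\alpha,\beta}=2^\alpha\sum_{g=1}^\beta3^g,\quad
f(\alpha,\beta)=\frac{U_\alpha}{U_\alpha+V_{\alpha,\beta}}.
\]
Call $(\alpha,\beta)$ \dfn{good} if $f(\alpha,\beta)\le\nu_\alpha$.

\begin{lemma}\label{l:good}
The supremum of $f$ over the good pairs is $\nu$.
\end{lemma}
\begin{proof}
It is at most $\nu$, because $\nu_\alpha\le\nu$. Conversely,
\[
\frac{U_\alpha}{V_{\alpha,\beta}}=2\cdot\frac{(3/2)^\alpha}{3^\beta}\cdot\frac{1-(2/3)^{\alpha+1}}{1-3^{-\beta}}.
\]
Since $\log(3/2)/\log3$ is irrational, every positive real is a limit of numbers $(3/2)^\alpha3^{-\beta}$ along pairs with $\alpha,\beta\to\infty$. Hence every $\theta\in(0,\nu)$ is a limit of values $f(\alpha,\beta)$ along such pairs. As $\nu_\alpha\to\nu>\theta$, these pairs are eventually good.
\qed\end{proof}

The pairs that are not good are computably enumerable. Fix a counter machine, with $d$ counters and instruction set $Q$, that runs forever on input $(\alpha,\beta)$, $\beta\ge1$, if and only if this pair is good. Let $p_1=2,p_2=3,\dots,p_d$ be the first $d$ primes, and let $N$ be their product.

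The controller has four layers:
\begin{itemize}
\item a \dfn{label} $s_i\in\{\lW,\lA,\lB\}\sqcup Q$, constant in time;
\item a \dfn{residue} $\rho_i\in\Z/N\Z$, constant in time;
\item a \dfn{main} copy of the pendulum CA;
\item an \dfn{auxiliary} copy of the pendulum CA, whose registers play no role.
\end{itemize}
By Lemma~\ref{l:pend}, this product is reversible and has entropy $0$. Cells labeled $\lW$ are western, cells labeled in $Q$ are eastern, and the others are neutral. Cuts, segments and signals refer to the main layer unless stated otherwise.

A triple $(s,\rho,s')$ is \dfn{legal} if it matches a line of the following table. It then matches only one line, which gives its \dfn{ratio} $(a,b)$, except that the first line has no ratio.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
s&\text{condition on }\rho&s'&(a,b)\\\hline
\lW&\text{none}&\lA&\text{no ratio}\\
\lA&\text{none}&\lA&(2,3)\\
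\lA&\rho\text{ is coprime to }N/2&\lB&(3,1)\\
\lB&\text{none}&\lB&(3,1)\\
\lB&\text{none}&q_0&(1,1)\\
q\text{ of the form }\mathrm{inc}(j,q')&\text{none}&q'&(p_j,1)\\
q\text{ of the form }\mathrm{dec}(j,q',q'')&p_j\mid\rho&q'&(1,p_j)\\
q\text{ of the form }\mathrm{dec}(j,q',q'')&p_j\nmid\rho&q''&(1,1)
\end{array}
\]
Edge $i$ is \dfn{faulty} if at least one of the following holds:
\begin{itemize}
\item it is dead in one of the two pendulum layers;
\item it is not a cut, and $(s_{i+1},\rho_{i+1})\ne(s_i,\rho_i+1)$;
\item it is a cut, and either $\rho_{i+1}\ne1$ or $(s_i,\rho_i,s_{i+1})$ is not legal;
\item it is an auxiliary cut and $(s_i,s_{i+1})\notin\{(\lW,\lA),(\lB,q_0)\}$;
\item it is not an auxiliary cut and $(s_i,s_{i+1})\in\{(\lW,\lA),(\lB,q_0)\}$.
\end{itemize}
Being faulty does not depend on time. At a given time, edge $i$ is closed if and only if at least one of the following holds:
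\begin{description}
\item[(i)] it is faulty;
\item[(ii)] it is a cut, $(s_i,\rho_i,s_{i+1})$ is legal with ratio $(a,b)$, and the $a$-signal of cell $i$ currently differs from the $b$-signal of cell $i+1$;
\item[(iii)] $(s_i,s_{i+1})=(\lA,\lB)$ and the auxiliary symbol of cell $i$ is $\tr$.
\end{description}
These conditions only involve the states of cells $i$ and $i+1$, so they define a map $o$.

\begin{proof}[of Proposition \ref{p:control}]
\emph{Condition} (C1). Suppose that a configuration has a western cell and an eastern cell, and that every edge has frequency greater than $\nu$.

Then no edge is faulty. So each segment has a single label, the last residue of a finite segment is its length modulo $N$, and consecutive segments obey the table. No line of the table leads to $\lW$, so the western cells form one left-infinite segment. Since there is an eastern cell, this segment is followed by finitely many $\lA$-segments, then by $\beta$ segments labeled $\lB$, then by a segment labeled $q_0$. There is at least one $\lA$-segment, $\beta\ge1$, and all the $\lA$- and $\lB$-segments are finite.

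Consider a finite segment of length $\ell$, and let $(a,b)$ be the ratio of the cut at its right end. We claim that the next segment is finite, of length $a\ell/b$. By Lemma~\ref{l:pend}, the $a$-signal on the left of the cut is a square wave of half-period $2a\ell$. The $b$-signal on its right is eventually constant if the next segment is infinite, and is a square wave of half-period $2b\ell'$ if that segment has finite length $\ell'$. If the claim failed, Lemma~\ref{l:waves} and rule (ii) would give this cut a frequency at most $2/3\le\nu$. This proves the claim. By induction, all segments to the right of the western one are finite, so that there are infinitely many eastern segments.

The length of the last $\lA$-segment is coprime to $N/2$. Write it as $2^\alpha\mu$, with $\mu$ coprime to $N$. From right to left, the $\lA$-segments have lengths $2^{\alpha-g}3^g\mu$ for $g=0,1,\dots$. These are integers, so $g\le\alpha$, and the total length $U$ of the $\lA$-segments is at most $\mu U_\alpha$. The $\lB$-segments have lengths $2^\alpha3^g\mu$ for $1\le g\le\beta$, hence total length $V=\mu V_{\alpha,\beta}$.

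The first eastern segment has label $q_0$ and length $2^\alpha3^\beta\mu$. By the table and the claim, the successive eastern segments follow the run of the machine on $(\alpha,\beta)$: the label is the current instruction, and the length is $\mu\prod_jp_j^{n_j}$, where $n_j$ is the current value of counter $j$. A halting instruction has no legal successor. So the run is infinite, and $(\alpha,\beta)$ is good.

Finally, the neutral cells form one finite auxiliary segment, without dead edge. By rule (iii), the edge between the last $\lA$-cell and the first $\lB$-cell is closed whenever the auxiliary head is on a $\lB$-cell. By Lemma~\ref{l:pend}, its frequency is at most
\[
\frac U{U+V}\le f(\alpha,\beta)\le\nu,
\]
a contradiction.

\emph{Condition} (C2). By Lemma~\ref{l:good}, there is a good pair with $f(\alpha,\beta)\ge\nu-\varepsilon$. Lay out from left to right:
\begin{itemize}
\item a left-infinite $\lW$-segment, filled with $\tl$ in both pendulum layers;
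\item $\lA$-segments of lengths $3^\alpha,2\cdot3^{\alpha-1},\dots,2^\alpha$;
\item $\lB$-segments of lengths $2^\alpha3,\dots,2^\alpha3^\beta$;
\item the eastern segments of the infinite run on $(\alpha,\beta)$, as above with $\mu=1$.
\end{itemize}
Let the residues increase by one inside each segment, starting from $1$ in the finite ones. Put a head in each finite main segment. In the auxiliary layer, make the neutral cells one segment with a head, and fill the eastern cells with $\tr$. No edge is faulty.

At each cut that has a ratio, the two signals compared in (ii) have the same half-period. By point 2 of Lemma~\ref{l:pend}, we can choose the contents of the finite main segments one after the other, from left to right, so that these two signals always agree. Then only rule (iii) ever closes an edge, and the edge concerned has frequency $f(\alpha,\beta)$.
\qed\end{proof}

\subsection{From frequency to entropy}

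Let $P$ be a controller that encodes $\nu$. We define a CA $F$ whose first layer $c$ evolves by $P$, and which has eight more binary layers $u,v,x,\bar x,y,\bar y,z,\bar z$. Let $o_i\in\{0,1\}$ indicate whether edge $i$ is currently open, $e_i$ whether cell $i$ is eastern, and $w_i$ whether it is western. Primes denote the next values.

The layers $u$ and $v$ move to the right and to the left respectively, and are reflected by closed edges:
\[
(u'_{i+1},v'_i)=\begin{cases}(u_i,v_{i+1})&\text{if }o_i=1,\\(v_{i+1},u_i)&\text{if }o_i=0.\end{cases}
\]
The six \dfn{data} layers follow second-order rules, with sums taken modulo $2$:
\begin{align*}
x'_i&=\bar x_i+e_i\,o_i\,u_i\,x_{i+1},&\bar x'_i&=x_i,\\
y'_i&=\bar y_i+e_i\,o_i\,(1-v_{i+1})\,y_{i+1},&\bar y'_i&=y_i,\\
z'_i&=\bar z_i+w_i\,z_{i-1},&\bar z'_i&=z_i.
\end{align*}
The CA $F$ is reversible: from the image one recovers $c$, then $u,v$, then $x,y,z$, and finally $\bar x,\bar y,\bar z$.

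We call \dfn{gate} the coefficient of $x_{i+1}$, $y_{i+1}$ or $z_{i-1}$ in these rules. The next lemma, proved in Appendix~\ref{a:gates}, gives a condition under which each gate equal to $1$ lets through one free bit.

\begin{lemma}\label{l:gates}
Let $g_i^t\in\{0,1\}$ be given for $i\ge k$ and $t\ge0$. Assume that, whenever $t'<t$ have the same parity and $g_i^{t'}=g_i^t=1$, there is $t''$ of the other parity with $t'<t''<t$ and $g_{i+1}^{t''}=1$. Consider the recurrence
\[
x_i^{t+1}=x_i^{t-1}+g_i^t\,x_{i+1}^t\pmod2\qquad(i\ge k,\ t\ge0).
\]
For all $n\ge0$ and $i\ge k$, the bits $x_{i+1}^t$ with $0\le t<n$ and $g_i^t=1$ can be given arbitrary values by a suitable choice of the initial values $x_j^{-1},x_j^0$, $j>i$.
\end{lemma}

\begin{proof}[of Proposition \ref{p:entropy}]
Let $K_c$ be the set of configurations whose first layer is $c$. By Lemma~\ref{l:bowen}, $\ent(F)=\sup_c\ent(F,K_c)$. Fix $c$, a window $I=\cc{-k}k$ and a time $n$. Superscripts denote time, and $O_m=\sum_{t<n}o_m^t$ is the number of times $t<n$ at which edge $m$ is open.

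\emph{The current.} At each step, the bits of the layers $u$ and $v$ are moved by a permutation of their positions that depends only on $c$ and on the time. A \dfn{token} is a position in one of these two layers at time $0$, followed along these permutations. A token $\theta$ carries a constant bit $\omega_\theta$. At each step, an open edge is crossed by exactly one token in each direction, and a closed edge by none.

Let $\Theta$ be the set of tokens that lie in $I$ at some time in $\cc0n$. Then $|\Theta|\le4k+2+2n$. Let $\Theta_+$ be the set of tokens that are on the left of edge $k$ at time $0$ and on its right at time $n$, and define $\Theta_-$ with left and right exchanged. These are disjoint subsets of $\Theta$. Edge $k$ is crossed equally often in both directions, so $|\Theta_+|=|\Theta_-|\le n$. Successive crossings of the same token cancel, so
\[
J:=\sum_{t<n}o_k^t(u_k^t-v_{k+1}^t)=\sum_{\theta\in\Theta_+}\omega_\theta-\sum_{\theta\in\Theta_-}\omega_\theta.
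\]
If cell $k$ is eastern, the number of its $x$-gates and $y$-gates that equal $1$ before time $n$ is
\[
G(\omega)=\sum_{t<n}o_k^t\,(u_k^t+1-v_{k+1}^t)=O_k+J.
\]
For a uniform bit $\omega_\theta$, the mean of $2^{\omega_\theta}$ is $3/2$ and that of $2^{-\omega_\theta}$ is $3/4$. Hence
\begin{equation}\label{e:sum}
\sum_{\omega\in\{0,1\}^\Theta}2^{G(\omega)}=2^{O_k+|\Theta|}\left(\frac98\right)^{|\Theta_+|}.
\end{equation}

\emph{Upper bound.} A choice of $\omega\in\{0,1\}^\Theta$ determines the layers $u,v$ in $I$ up to time $n$. It also determines all gates of the cells of $I$ before time $n$, since $v_{k+1}^t=v_k^{t+1}$ when $o_k^t=1$. The data layers in $I$ up to time $n$ are then determined by their $6(2k+1)$ initial bits, the $e_kG(\omega)$ bits that enter through the gates of cell $k$, and the $w_{-k}n$ bits that enter through the $z$-gate of cell $-k$. With \eqref{e:sum} and $O_k\le n$, this gives
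\begin{equation}\label{e:upper}
\log\cnt_{k,n}(F,K_c)\le8(2k+1)+(2+w_{-k})\,n+e_k\,(n+\gamma|\Theta_+|).
\end{equation}

If $c$ has no western cell or no eastern cell, then \eqref{e:upper} gives $\ent_k(F,K_c)\le3+\gamma<4$ for every $k$.

Otherwise, (C1) provides an edge $m$ of frequency at most $\nu$. Let $k>|m|$. A token of $\Theta_+$ either starts in $I$ or crosses edge $m$ to the right, so $|\Theta_+|\le4k+2+O_m$. Then \eqref{e:upper} gives $\ent_k(F,K_c)\le4+\gamma\nu$. This holds for all large $k$, hence for all $k$ by monotonicity. In both cases, $\ent(F,K_c)\le4+\gamma\nu$.

\emph{Lower bound.} Let $c$ be given by (C2), and let $m$ be its special edge. Take $k>|m|$ such that all cells $i\le-k$ are western and all cells $i\ge k$ are eastern. Since only edge $m$ is ever closed, a token that moves away from this edge does so forever. Two new tokens therefore enter $I$ at each step, so $|\Theta|=4k+2+2n$. The tokens that cross edge $m$ to the right before time $n-2k$ are distinct and belong to $\Theta_+$, so $|\Theta_+|\ge O_m-2k$. Also $O_k=n$.

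Fix $\omega\in\{0,1\}^\Theta$, and give the bit $0$ to all other tokens. The three families of gates satisfy the hypothesis of Lemma~\ref{l:gates}.
\begin{itemize}
\item For $i\ge k$, the $x$-gates $g_i^t=u_i^t$ satisfy $g_{i+1}^{t+1}=g_i^t$. Take $t''=t'+1$.
\item For $i\ge k$, the $y$-gates $g_i^t=1-v_{i+1}^t$ satisfy $g_{i+1}^{t-1}=g_i^t$ when $t\ge1$. Take $t''=t-1$.
\item For $i\le-k$, the $z$-gates all equal $1$, and the mirror image of the lemma applies.
\end{itemize}
The three pairs of data layers do not interact. So all $G(\omega)+n$ data bits that enter $I$ before time $n$ can be prescribed freely. They can be read from the history of $I$: for instance, $x_{k+1}^t=x_k^{t+1}-\bar x_k^t$ when the corresponding gate is $1$. This history also determines $\omega$. By \eqref{e:sum},
\[
\cnt_{k,n}(F,K_c)\ge\sum_{\omega\in\{0,1\}^\Theta}2^{G(\omega)+n}\ge2^{4n}\left(\frac98\right)^{O_m-2k}.
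\]
Thus $\ent(F)\ge4+\gamma(\nu-\varepsilon)$ for every $\varepsilon>0$.
\qed\end{proof}

\section{Arbitrary subshifts of finite type}\label{s:sft}

It remains to rescale the entropy and to move the construction into a given SFT. We do both at once, by adding a clock to the embedding of Kim and Roush \cite{kr}.

\begin{lemma}\label{l:belt}
Let $X$ be an SFT with positive entropy, $F$ a reversible CA on $A^\Z$, and $D\ge1$ an integer. Some automorphism of $X$ has entropy $2\ent(F)/D$.
\end{lemma}
\begin{proof}
We may assume that $X$ is the set of bi-infinite edge paths of a finite graph. As $X$ has positive entropy, some vertex has two outgoing edges within its strongly connected component. There are thus two distinct first-return loops $\lambda$ and $\mu$ at this vertex. Number the elements of $A\times A\times\Z/D\Z$ from $1$ to $M$, and represent the $b$th one by the \dfn{block}
\[
\lambda\lambda\,\mu^b\,\lambda\,\mu^{M+1-b}.
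\]
A block thus stores an upper letter, a lower letter and a clock.

The blocks are distinct closed paths of equal length at the same vertex. A path splits uniquely at its visits to this vertex. In this splitting, a block contains $\lambda\lambda$ only at its beginning, and it ends with $\mu$. So two occurrences of blocks in a point of $X$ never overlap. It follows that replacing the blocks of a point by arbitrary blocks gives a point of $X$ with blocks at exactly the same positions. Indeed, an additional occurrence would have to avoid all replaced blocks, and would then have been present before.

A \dfn{belt} is a maximal run of adjacent blocks with equal clocks. Read its upper letters from left to right and its lower letters from right to left, and join the two tracks at each end that the belt has. A finite belt gives a cyclic word, which we view as a periodic configuration. A one-sided infinite belt gives one configuration of $A^\Z$, and a bi-infinite belt gives two.

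Let $\Phi$ apply $F$ to these configurations in every belt whose clock is $0$, then increment all clocks, and leave everything outside blocks unchanged. This is given by a local rule, and it preserves the belts. It is inverted by decrementing the clocks and then applying $F^{-1}$ in the belts whose clock is $0$. So $\Phi$ is an automorphism of $X$. Its power $\Phi^D$ fixes the clocks and applies $F$ once in every belt.

Let $\Pi:X\to X$ overwrite both letters of each block with a fixed letter of $A$. Then $\Pi\Phi^D=\Pi$. A point has at most two one-sided infinite belts, or else a single bi-infinite one. Hence $\Phi^D$ restricted to a fiber of $\Pi$ is conjugate to the product of at most two copies of $F$ with at most countably many finite systems. A product of finite systems has entropy $0$, and a bi-infinite belt gives exactly two copies of $F$. Lemma~\ref{l:bowen}, applied to the identity of $\Pi(X)$, yields $\ent(\Phi^D)=2\ent(F)$.
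\qed\end{proof}

\begin{proof}[of Theorem \ref{t:main}]
The upper bound is the standard one. Let $F$ be an endomorphism of $X\subset A^\Z$ with radius $r$. The language of a one-dimensional SFT is decidable, so $\cnt_{k,n}(F)$ is computable from $k$ and $n$. By subadditivity,
\[
\ent_k(F)=\inf_n\frac{\log\cnt_{k,n}(F)}{n+1}.
\]
These numbers are therefore uniformly $\Pi_1$. They are nondecreasing in $k$, and bounded because $\cnt_{k,n}(F)\le|A|^{2k+1+2rn}$. Hence $\ent(F)\in\R_+\cap\Sigma_2$.

Conversely, let $h\in\R_+\cap\Sigma_2$. The identity realizes $h=0$, so assume $h>0$. Choose positive integers $D$ and $p$ such that
\[
4+\frac{2\gamma}3\le\frac{Dh}{2p}\le4+\gamma.
\]
Since $\gamma$ is positive and computable, $\nu=(Dh/(2p)-4)/\gamma$ is a $\Sigma_2$ number in $[2/3,1]$. Propositions~\ref{p:control} and~\ref{p:entropy} give a reversible CA of entropy $Dh/(2p)$. Lemma~\ref{l:belt} then gives an automorphism $\Phi$ of $X$ of entropy $h/p$, and $\ent(\Phi^p)=h$.
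\qed\end{proof}

\section*{Conclusion}

In dimension one, the only constraint on the entropy of a CA is the one visible in its definition: it is a finite supremum, over windows, of uniformly right-computable numbers. Neither reversibility nor the choice of a nontrivial alphabet restricts it further. The supremum over windows cannot be removed, because the two streams that feed a window may meet only across an arbitrarily wide zone.

Two questions of \cite{gz} are not fully settled here. Our automata have layers that are constant in time, so they say nothing about transitive CA. Nor have we treated reversible CA in higher dimensions, where one could try to run the belts along the space-filling paths used in \cite{meyerovitch}. It would also be interesting to know whether every nonnegative $\Pi_1$ number is the entropy of a reversible one-sided CA.

\begin{thebibliography}{99}

\bibitem{bowen}
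Bowen, R.: Entropy for group endomorphisms and homogeneous spaces.
Trans. Amer. Math. Soc. \textbf{153} (1971) 401--414

\bibitem{cdkm}
Castronuovo, N., Dennunzio, A., Kari, J., Margara, L.: Topological entropy of group cellular automata is effectively computable.
arXiv:2611.16746 (2026)

\bibitem{gz}
Guillon, P., Zinoviadis, C.: Densities and entropies in cellular automata.
In: Computability in Europe (CiE 2012). arXiv:1204.0949

\bibitem{hochman}
Hochman, M.: On the dynamics and recursive properties of multidimensional symbolic systems.
Invent. Math. \textbf{176} (2009) 131--167

\bibitem{hm}
Hochman, M., Meyerovitch, T.: A characterization of the entropies of multidimensional shifts of finite type.
Ann. of Math. \textbf{171} (2010) 2011--2038

\bibitem{hotanen}
Hotanen, T.: Undecidability of the topological entropy of reversible cellular automata and related problems.
In: UCNC 2023. LNCS 14003, Springer (2023) 108--123

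\bibitem{hkc}
Hurd, L.P., Kari, J., \v Culik, K.: The topological entropy of cellular automata is uncomputable.
Ergodic Theory Dynam. Systems \textbf{12} (1992) 255--265

\bibitem{ko}
Kari, J., Ollinger, N.: Periodicity and immortality in reversible computing.
In: MFCS 2008. LNCS 5162, Springer (2008) 419--430

\bibitem{kr}
Kim, K.H., Roush, F.W.: On the automorphism groups of subshifts.
Pure Math. Appl. Ser. B \textbf{1} (1990) 203--230

\bibitem{lind}
Lind, D.: Entropies of automorphisms of a topological Markov shift.
Proc. Amer. Math. Soc. \textbf{99} (1987) 589--595

\bibitem{lm}
Lind, D., Marcus, B.: An Introduction to Symbolic Dynamics and Coding.
Cambridge University Press (1995)

\bibitem{meyerovitch}
Meyerovitch, T.: Finite entropy for multidimensional cellular automata.
Ergodic Theory Dynam. Systems \textbf{28} (2008). arXiv:math/0703167

\bibitem{minsky}
Minsky, M.: Computation: Finite and Infinite Machines.
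Prentice-Hall (1967)

\bibitem{park}
Park, K.K.: Entropy of a skew product with a $\Z^2$-action.
Pacific J. Math. \textbf{172} (1996) 227--241

\bibitem{salo}
Salo, V.: A note on subgroups of automorphism groups of full shifts.
arXiv:1507.00820 (2015)

\bibitem{tm}
Toffoli, T., Margolus, N.: Invertible cellular automata: a review.
Physica D \textbf{45} (1990) 229--253

\bibitem{torma}
T\"orm\"a, I.: Fixed point constructions in tilings and cellular automata.
arXiv:2105.00443 (2021)

\bibitem{zw}
Zheng, X., Weihrauch, K.: The arithmetical hierarchy of real numbers.
In: MFCS'99. LNCS 1672, Springer (1999) 23--33

\end{thebibliography}

\appendix
\section{Pendulums and square waves}\label{a:pend}

\begin{proof}[of Lemma \ref{l:pend}]
Inside a segment, a symbol other than $\tr$ can only be followed by $\tl$, and a symbol other than $\tl$ can only be preceded by $\tr$. This gives the form of the segments stated in the text. A head is followed by $\tl$ exactly when it is not in the last cell of its segment, and preceded by $\tr$ exactly when it is not in the first. So the rule has radius $1$, acts on each segment separately, and leaves segments without head unchanged.

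After a step, a segment with a head has the same form, its first symbol (if any) is still not $\tl$, and its last symbol (if any) is still not $\tr$. Hence the cuts are preserved. Dead edges only occur in segments without head, so they are preserved too. A step on the symbols is undone by exchanging $\hR$ and $\hL$, performing a step, and exchanging them again. The previous registers are then recovered by subtraction. So the CA is reversible.

The symbols of cell $i$ up to time $n$ are determined by the intersection of its segment with $\cc{i-n-1}{i+n+1}$ and the initial word on this intersection. There are $O(n^3)$ possibilities for these data. The history of the register follows from that of the symbol and from its initial value. So each window has polynomially many histories, and the entropy is $0$.

A finite segment does not begin with $\tl$ and does not end with $\tr$, so it contains a head or a dead edge. If it has length $\ell$ and a head, the head runs cyclically through the $2\ell$ pairs formed by a cell and a direction. This proves point 1.

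Each cell of this segment holds $\hR$ once every $2\ell$ steps. Its register at time $t$ is thus $\lfloor(t+t_0)/(2\ell)\rfloor\bmod2N$ for some $t_0\in\N$. Since $2a$ divides $2N$, its $a$-signal is $\lfloor(t+t_0)/(2a\ell)\rfloor\bmod2$. Replacing the content of the segment by its content at a later time adds an arbitrary integer to $t_0$. This proves point 2.

In an infinite segment, the head, if there is one, turns at most once. Each register therefore changes at most once, which proves point 3.
\qed\end{proof}

\begin{proof}[of Lemma \ref{l:waves}]
Both sequences are eventually periodic, so the density $\delta$ in question exists. If $\xi'$ is eventually constant, then $\delta=1/2$. Otherwise we may assume, by symmetry, that the half-periods $T$ of $\xi$ and $T'$ of $\xi'$ satisfy $T<T'$.

For $s\in\N$, the set $\{t:\xi'_{t+s}\ne\xi'_t\}$ has density $\mathrm{dist}(s,2T'\Z)/T'$. If $s$ is a multiple of $2T$, then $\xi_{t+s}=\xi_t$. For each $t$ in this set, $\xi$ and $\xi'$ must then differ at $t$ or at $t+s$. Hence
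\[
2\delta\ge\mathrm{dist}(s,2T'\Z)/T'.
\]
The multiples of $2T$ form a subgroup of $\Z/2T'\Z$ of some order $g\ge2$. One of them is at distance $2T'\lfloor g/2\rfloor/g\ge2T'/3$ from $2T'\Z$. Thus $\delta\ge1/3$.
\qed\end{proof}

\section{Transmission through gates}\label{a:gates}

\begin{proof}[of Lemma \ref{l:gates}]
We use induction on $n$, for all $i\ge k$ simultaneously. There is nothing to prove for $n=0$. Let $n\ge1$. The recurrence gives
\begin{equation}\label{e:tele}
x_{i+1}^t=x_{i+1}^{\eta(t)}+\sum_{\substack{0\le s<t\\ s\not\equiv t\ (\mathrm{mod}\ 2)}}g_{i+1}^s\,x_{i+2}^s,
\end{equation}
where $\eta(t)=0$ for even $t$ and $\eta(t)=-1$ for odd $t$.

For each parity, list the times $t_1<\dots<t_l<n$ of this parity at which $g_i^t=1$, and let $b_1,\dots,b_l$ be the values prescribed for them. If the list is not empty, set $x_{i+1}^{\eta(t_1)}=b_1$. For $1\le j<l$, the hypothesis gives a time $s_j$ of the other parity with $t_j<s_j<t_{j+1}$ and $g_{i+1}^{s_j}=1$. The times $s_j$ coming from the two lists are all distinct and smaller than $n-1$.

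Apply the induction hypothesis to $i+1$ and $n-1$. It lets us choose the initial values of the cells to the right of $i+1$ so that $x_{i+2}^{s_j}=b_{j+1}-b_j$ at each of the chosen times, and $x_{i+2}^s=0$ at every other time $s<n-1$ with $g_{i+1}^s=1$. These values do not depend on the initial values of cell $i+1$. For $t=t_j$, the sum in \eqref{e:tele} then telescopes and gives $x_{i+1}^{t_j}=b_j$.
\qed\end{proof}

\end{document}
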